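# A short global proof of Ingram's theorem on the variation of the canonical height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a one-parameter family of regular polynomial endomorphisms of $\mathbb P^N$ that is isotrivial at infinity. Ingram proved that the canonical height of a marked point in such a family is a Weil height on the base, up to a bounded error. We give a short algebraic proof of the full theorem. The lower bound comes from a three-term inequality between ordinary Weil heights. The upper bound comes from taking traces and applying Gauss's lemma. No analysis on the base curve is needed.

## 1. Introduction

Let $K$ be a number field and $X/K$ a projective curve, taken as usual to be smooth and geometrically irreducible. Let $f$ be an endomorphism of $\mathbb P^N$ of degree $d\ge2$ over $K(X)$, and let $P:X\to\mathbb P^N$ be a morphism over $K$. For $t$ in a dense open set $U\subset X$, the specialization $f_t$ is an endomorphism of degree $d$. The canonical heights on the special and generic fibres are
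$$\hat h_{f_t}(P_t)=\lim_{n\to\infty} d^{-n}h(f_t^n(P_t)),\qquad \hat h_f(P)=\lim_{n\to\infty} d^{-n}\deg\big(f^n(P)^*\mathcal O(1)\big).$$

The map $f$ is a *regular polynomial endomorphism* relative to a hyperplane $H$ if $f^*H=dH$. The family is *fibral* if the restrictions $f_t|_H$ all define the same point of moduli space, that is, if they are all conjugate over $\overline{\mathbb Q}$ to one endomorphism of $\mathbb P^{N-1}$. This is automatic when $N=1$.

**Theorem** (Ingram [I2, Theorem 1]). *If $f$ is a fibral family of regular polynomial endomorphisms, there is a divisor $D_1\in\operatorname{Div}(X)\otimes\mathbb Q$ of degree $1$ such that*
$$\hat h_{f_t}(P_t)=\hat h_f(P)\,h_{D_1}(t)+O(1)\qquad\text{for } t\in U(\overline{\mathbb Q}).$$

### Previous work

The model for this result is Tate's theorem on elliptic surfaces [T]. For arbitrary families of endomorphisms, Call and Silverman [CS] obtained the error term $o(h_{D_1}(t))$. Ingram [I3] improved this to $O(h_{D_1}(t)^{2/3})$, and to $O(h_{D_1}(t)^{1/2})$ over a rational base.

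Ingram obtained a bounded error for polynomials in one variable in [I1], and Favre and Gauthier [FG] refined that result to a continuity statement. Bounded errors are also known for certain rational maps and marked points on $\mathbb P^1$, by Ghioca–Mavraki [GM], Ghioca–Hsia–Tucker [GHT] and DeMarco–Mavraki [DM].

To my knowledge, the only earlier proof of the theorem in the generality above is the one in [I2]. At each place $v$, it compares a Green function with a local height on three kinds of region in $X(\mathbb C_v)$: near poles where the generic orbit escapes, near poles where it stays bounded, and elsewhere. The second kind is the hardest. It requires Laurent expansions, the archimedean and non-archimedean maximum principles, and Eisenstein's theorem, imported from [I1]. All neighbourhoods and constants must be controlled as $v$ varies.

### What is new

The contribution of this paper is the proof. It replaces all of that local analysis by two global inequalities.

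For a tuple $x$ of algebraic numbers, let $h(x)$ be the absolute logarithmic Weil height of $[1:x]$. For a tuple $u$ of rational functions on $X$, define its polar divisor by
$$(u)_\infty=\sum_{\beta\in X(\overline{\mathbb Q})}\max_i\max\{0,-\operatorname{ord}_\beta u_i\}\,[\beta].$$
We write $(a,x)$ for the concatenation of two tuples.

Let $g=(g_1,\dots,g_N)$ be forms of degree $d$ in $N$ variables over $\overline{\mathbb Q}$ whose only common zero is the origin. Write $f_a$ for the polynomial self-map of $\mathbb A^N$ with leading form $g$ and with tuple of lower-order coefficients $a$. It extends to an endomorphism of $\mathbb P^N$.

**Proposition A.** *There is a constant $C$, depending only on $g$, such that for all algebraic $a$ and $x$,*
$$(d-1)\,\hat h_{f_a}(x)\ \ge\ h(a,f_a(x))-h(a,x)-C.$$

**Proposition B.** *Let $f$ be any polynomial self-map of $\mathbb A^N$ of degree $d\ge2$ over $\overline{\mathbb Q}(X)$, let $P\in\overline{\mathbb Q}(X)^N$, and put $P_n=f^n(P)$. Suppose that $D$ and $E$ are effective divisors with $(P_n)_\infty\le d^nD+E$ for all $n$. Then, for $t$ outside a finite set,*
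$$\limsup_{n\to\infty}d^{-n}h(P_n(t))\ \le\ h_D(t)+O(1).$$

In the main case of the theorem we shall have $(a,P_n)_\infty=d^nD+E$. The divisor $E$ is supported on the troublesome poles, where the orbit stays bounded. It cancels in the difference in Proposition A, and it is absorbed into a fixed denominator in the proof of Proposition B.

### Background used

Besides elementary algebra and the Nullstellensatz, we use three textbook facts.

* Weil heights $h_D$ are additive in $D$ and compatible with pullback, up to $O(1)$ [HS, Theorem B.3.2]. Since $(u)_\infty$ is the pullback of a hyperplane by $[1:u]$, away from the poles of $u$ we have
$$h(u(t))=h_{(u)_\infty}(t)+O(1).\tag{1}$$
* For a fixed endomorphism, the limit defining $\hat h$ exists and $\hat h=h+O(1)$ [CS].
* If $D\neq0$ is an effective divisor on $X$, then $mD=(s)_\infty$ for some $m\geq1$ and some rational function $s$. Indeed, $|mD|$ is base-point free for large $m$, by Riemann–Roch.

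The last fact is also used in [I1]. Lemma 1 below is the usual escape estimate, a form of which begins the proof in [I2]. The three-term inequality (4) is in the spirit of the height inequalities of Kawaguchi [K] and Lee [Le] for regular affine automorphisms, and the telescoping is Tate's. The growth bound in Step 2 of Section 3 is a variant of one over $K(t)$ in [I3, §2]. Each of these estimates is proved here.

## 2. The lower bound

Enlarge $K$ so that $g$ is defined over $K$. Let $L\supset K$ be a field with an absolute value, and let $\|\cdot\|$ be the maximum norm on tuples. For $a$ and $x$ with entries in $L$, put
$$b=\log\|(1,a)\|,\qquad \mu(x)=\log\|(1,a,x)\|.$$
Thus $\mu(x)\ge b\ge0$.

**Lemma 1.** *There is a constant $c\ge0$, depending only on $g$ and on the restriction of the absolute value to $K$, such that*
$$\mu(f_a(x))\le d\mu(x)+c\quad\text{always},\tag{2}$$
$$\mu(f_a(x))\ge d\mu(x)-c\quad\text{if }\mu(x)>b+c.\tag{3}$$
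*We may take $c=0$ above all but finitely many places of $K$, and also when the absolute value is trivial on $K$.*

*Proof.* The Nullstellensatz gives identities $x_i^e=\sum_j u_{ij}g_j$, where the $u_{ij}$ are forms of degree $e-d$ over $K$. These identities and the triangle inequality give a constant $\kappa\ge1$ with
$$\kappa^{-1}\|x\|^d\le\|g(x)\|\le\kappa\|x\|^d,\qquad \|f_a(x)-g(x)\|\le\kappa\,\|(1,a)\|\,\|(1,x)\|^{d-1}.$$
We may take $\kappa=1$ if the absolute value is non-archimedean and is at most $1$ on the coefficients of the $g_j$ and $u_{ij}$.

Let $\epsilon=2$ in the archimedean case and $\epsilon=1$ otherwise, and put $c=\log(\epsilon\kappa^2)$. The two upper bounds give (2). If $\mu(x)>b+c$, then $\mu(x)=\log\|x\|$ and $\|x\|>\epsilon\kappa^2\|(1,a)\|$. Hence $\|f_a(x)-g(x)\|<\|g(x)\|/\epsilon$, and so
$$\|f_a(x)\|\ge\|g(x)\|/\epsilon\ge\|x\|^d/(\epsilon\kappa).$$
This gives (3). ∎

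**Proof of Proposition A.** Put $\mu_n=\mu(f_a^n(x))$. We claim that, with no condition on $x$,
$$\mu_{n+2}-\mu_{n+1}\ \ge\ d(\mu_{n+1}-\mu_n)-(d+1)c.\tag{4}$$
If $\mu_{n+1}>b+c$, then $\mu_{n+2}\ge d\mu_{n+1}-c$ and $\mu_{n+1}\le d\mu_n+c$ by Lemma 1, and we subtract. If $\mu_{n+1}\le b+c$, then $\mu_{n+2}-\mu_{n+1}\ge-c$ and $\mu_{n+1}-\mu_n\le c$, because every $\mu_k$ is at least $b$. This proves (4).

Let $L\supset K$ be a number field containing the entries of $a$ and $x$, and put
$$\Delta_n=h(a,f_a^{n+1}(x))-h(a,f_a^n(x)).$$
Summing (4) over the places $w$ of $L$, with the usual weights $[L_w:\mathbb Q_w]/[L:\mathbb Q]$, gives $\Delta_{n+1}\ge d\Delta_n-C_0$. The constant $C_0$ depends only on $g$, because $c$ depends only on the place of $K$ below $w$ and is almost always zero. By induction,
$$d^{-n}\Delta_n\ge\Delta_0-C_0(d^{-1}+\dots+d^{-n})\ge \Delta_0-\frac{C_0}{d-1}.$$
Since $h(y)\le h(a,y)\le h(y)+h(a)$ for every $y$, the left side tends to $(d-1)\hat h_{f_a}(x)$. ∎

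## 3. The upper bound

**Proof of Proposition B.** Choose a nonconstant function $s$ on $X$ and a rational number $\delta\ge0$ with $D=\delta\,(s)_\infty$. If $D=0$, take any nonconstant $s$ and $\delta=0$. Enlarge $K$ so that $s$, $f$ and $P$ are defined over $F=K(X)$. Then $F$ is a finite extension of $\mathbb Q(s)$, say of degree $r$. Let $\operatorname{Tr}:F\to\mathbb Q(s)$ be the trace.

*Step 1: encode the orbit by polynomials in $s$.* Suppose that $u\in F$ satisfies $(u)_\infty\le k(s)_\infty$ for an integer $k\geq 0$. Then $u$ has poles only where $s$ does, and $u/s^k$ has poles only where $1/s$ does. So $u$ is integral over $\mathbb Q[s]$ and $u/s^k$ is integral over $\mathbb Q[1/s]$. It follows that
$$\operatorname{Tr}u\in\mathbb Q[s]\cap s^k\,\mathbb Q[1/s].$$
In other words, $\operatorname{Tr}u$ is a polynomial of degree at most $k$.

Choose a basis $w_1,\dots,w_r$ of $F$ over $\mathbb Q(s)$. A nonzero element of $\mathbb Q[s]$ can be made to vanish to any given order on any finite set of algebraic points where $s$ is finite. After multiplying the basis by such an element, we may therefore assume that
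$$\operatorname{div}(w_j)\ge E-\ell\,(s)_\infty\quad\text{for all }j,$$
for some integer $\ell\ge0$. Then $(w_jP_n)_\infty\le k_n(s)_\infty$, where $k_n=\lceil\delta d^n\rceil+\ell$.

Let $e_1,\dots,e_r$ be the dual basis for the trace form. The coordinates of $P_n$ are
$$P_{n,i}=\sum_{j=1}^r A_{n,ij}\,e_j,\qquad A_{n,ij}=\operatorname{Tr}(w_jP_{n,i}).\tag{5}$$
Thus $A_n=(A_{n,ij})_{i,j}$ is a tuple of polynomials in $\mathbb Q[s]$ of degree at most $k_n$.

Written in the basis $(e_j)$, the map $f:F^N\to F^N$ is a polynomial self-map of $\mathbb Q(s)^{Nr}$ of degree at most $d$. Clearing denominators gives
$$q\,A_{n+1}=\Phi(A_n).\tag{6}$$
Here $0\neq q\in\mathbb Z[s]$, and $\Phi$ is a polynomial map of degree at most $d$ with coefficients in $\mathbb Z[s]$. Neither depends on $n$.

*Step 2: bound the coefficients.* Let $\nu\geq1$ be the content of $q$. Choose an integer $m_0\ge1$ such that $m_0A_0$ has integer coefficients, and put $m_{n+1}=\nu m_n^d$. Then every $m_nA_n$ has integer coefficients. Indeed, if $m_nA_n$ does, then so does $q\,m_n^dA_{n+1}$ by (6), and hence so does $\nu m_n^dA_{n+1}$ by Gauss's lemma.

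For $R\ge1$, give $\mathbb Q[s]$ the submultiplicative norm $|\sum p_is^i|_R=\sum|p_i|R^i$. Write $q=\sum_{i\le k}q_is^i$ with $q_k\ne0$. Fix $R$ so large that $|q_k|R^k-\sum_{i<k}|q_i|R^i\ge1$. Then, for every $p\in\mathbb Q[s]$,
$$|qp|_R\ \ge\ \Big(|q_k|R^k-\sum_{i<k}|q_i|R^i\Big)|p|_R\ \ge\ |p|_R.$$
Let $S_n$ be the maximum of $1$ and the norms of the entries of $A_n$. By (6), $S_{n+1}\le C_1S_n^d$ for a constant $C_1\geq1$. Hence $m_{n+1}S_{n+1}\le\nu C_1(m_nS_n)^d$, and by induction
$$\log(m_nS_n)\le C_2d^n\tag{7}$$
for a constant $C_2$.

*Step 3: specialize.* Let $\tau\in\overline{\mathbb Q}$. At a non-archimedean place, each coordinate of $[m_n:m_nA_n(\tau)]$ has absolute value at most $\max(1,|\tau|)^{k_n}$. At an archimedean place, the same bound holds with an extra factor $m_nS_n$. Summing over places and using (7), we get
$$h(A_n(\tau))\le k_nh(\tau)+C_2d^n.$$

Now let $t\in X(\overline{\mathbb Q})$ avoid the poles of $s$ and of the $e_j$. By (5),
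$$h(P_n(t))\le k_nh(s(t))+C_2d^n+h(e_1(t),\dots,e_r(t))+\log r.$$
Divide by $d^n$ and let $n\to\infty$ with $t$ fixed. The last two terms disappear, and (1) gives
$$\limsup_{n\to\infty} d^{-n}h(P_n(t))\le\delta\,h(s(t))+C_2=h_D(t)+O(1).\qquad ∎$$

## 4. Proof of the theorem

It suffices to find an effective $\mathbb Q$-divisor $D$ with
$$\deg D=\hat h_f(P),\qquad \hat h_{f_t}(P_t)=h_D(t)+O(1).\tag{8}$$
If $\deg D>0$, we then take $D_1=D/\deg D$. If $\deg D=0$, then $D=0$ and any $D_1$ of degree $1$ will do.

In proving (8) we may discard finitely many $t\in U(\overline{\mathbb Q})$, since they affect only the implied constant. We work over $\overline{\mathbb Q}$ and return to $K$ at the end.

**Case 1: $f=f_a$ has constant leading form $g$, and $P$ does not lie in the hyperplane at infinity.** Here $a$ and $P_n=f^n(P)$ are tuples of rational functions on $X$.

For $\beta\in X(\overline{\mathbb Q})$, apply Lemma 1 to the absolute value $\exp(-\operatorname{ord}_\beta)$, for which $c=0$. The number $\mu_n=\mu(P_n)$ is the multiplicity of $\beta$ in $(a,P_n)_\infty$. If $\mu_n>b$, then $\mu_{n+1}=d\mu_n>b$. So there are two possibilities:

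* $\mu_n=b$ for all $n$; or
* $\mu_{n+1}=d\mu_n>0$ for all large $n$.

For all but finitely many $\beta$ we have $\mu_0=0$, and then every $\mu_n$ is $0$ by (2).

Replacing $P$ by $f^m(P)$ multiplies both canonical heights in (8) by $d^m$, so we are free to do this. With $m$ large, we obtain effective divisors $D$ and $E$ such that
$$(a,P_n)_\infty=d^nD+E\qquad\text{for all }n\ge0.\tag{9}$$
The points of the first kind contribute to $E$, and those of the second kind to $D$. Since
$$(P_n)_\infty\le(a,P_n)_\infty\le(P_n)_\infty+(a)_\infty,$$
we have $D=\lim d^{-n}(P_n)_\infty$. This is the divisor used in [I2], and its degree is $\hat h_f(P)$.

Away from the poles of $a$ and $P$, we have $P_n(t)=f_t^n(P_t)$ for all $n$. Proposition B therefore gives
$$\hat h_{f_t}(P_t)\le h_D(t)+O(1).$$
Proposition A, together with (1) and (9), gives
$$(d-1)\hat h_{f_t}(P_t)\ \ge\ h_{dD+E}(t)-h_{D+E}(t)-O(1)\ =\ (d-1)h_D(t)-O(1).$$
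This proves (8).

**Case 2: $f=f_a$ has constant leading form $g$, and $P$ lies in the hyperplane at infinity.** On this hyperplane every $f_t$ agrees with one fixed endomorphism $\phi$ of $\mathbb P^N$, namely the extension of $g$. Let $D$ be the pullback by $P$ of a hyperplane not containing $P(X)$. Then
$$\hat h_{f_t}(P_t)=\hat h_\phi(P_t)=h(P_t)+O(1)=h_D(t)+O(1).$$
Also $(\phi^n\circ P)^*\mathcal O(1)=P^*\mathcal O(d^n)$, so $\hat h_f(P)=\deg D$.

**Case 3: the general fibral family.** Canonical heights are unchanged by linear conjugation. Choose coordinates in which $H$ is the hyperplane at infinity. Then $f$ is a polynomial self-map of $\mathbb A^N$, and its leading form $f^{\rm top}$ induces $f|_H$. Shrink $U$ so that, on $U$, the coefficients of $f$ are regular and $f_t^{\rm top}$ vanishes only at the origin.

By fibrality there is a fixed $g$ as in Section 1 such that, for each $t\in U(\overline{\mathbb Q})$, the equation
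$$f_t^{\rm top}\circ\gamma=\gamma\circ g\tag{10}$$
has a solution $\gamma\in\mathrm{GL}_N(\overline{\mathbb Q})$. Indeed, conjugacy on $H$ gives (10) up to a scalar, and rescaling $\gamma$ removes the scalar because $d\ge2$.

The closed subset of $U\times\mathrm{GL}_N$ defined by (10) thus maps onto $U$. Its generic fibre is therefore nonempty, and has a point over a finite Galois extension of $\overline{\mathbb Q}(X)$. Let $\pi:Y\to X$ be the corresponding cover of smooth projective curves, with Galois group $\Gamma$. Over $Y$, conjugation by this point makes the leading form of $f$ equal to $g$.

Put $\psi(t)=\hat h_{f_t}(P_t)$. Base change to $Y$ multiplies the generic canonical height by $|\Gamma|$. So Cases 1 and 2 give an effective $\mathbb Q$-divisor $D'$ on $Y$ with
$$\deg D'=|\Gamma|\,\hat h_f(P),\qquad \psi\circ\pi=h_{D'}+O(1).$$
Since $\psi\circ\pi$ is $\Gamma$-invariant, the same holds with $\sigma^*D'$ in place of $D'$, for each $\sigma\in\Gamma$. It therefore holds for the average of these divisors, which is $\pi^*D$ with $D=\pi_*D'/|\Gamma|$. Thus $\deg D=\hat h_f(P)$ and $\psi\circ\pi=h_D\circ\pi+O(1)$. As $\pi$ is surjective, (8) follows.

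Finally, $\psi$ is invariant under $\operatorname{Gal}(\overline{\mathbb Q}/K)$, where $K$ is the original ground field. Hence (8) holds for each of the finitely many conjugates of $D$. It then holds for their average, which is defined over $K$. This completes the proof. ∎

## 5. The other statements of [I2]

Neither of the following remarks is used above.

**Arbitrary heights on the base.** If $D_2$ is another $\mathbb Q$-divisor of degree $1$, then $h_{D_1}=h_{D_2}+O(1+|h_{D_2}|^{1/2})$ [La, Proposition 5.4, p. 115], and the error is $O(1)$ when $X$ is rational. So the theorem holds for every divisor of degree $1$ with these error terms, as in [I2, Corollary 2].

**The local estimate.** In Case 1, with the normalization (9), put $G_v(t)=\lim d^{-n}\log^+\|P_n(t)\|_v$ for $t\in X(\mathbb C_v)$ outside the finite set discarded above. Let $\lambda_{D,v}$ be a local height for $D$, and let $O_v(1)$ denote a bound that is independent of $t$ and zero for almost all $v$.

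Telescoping (4) at the single place $v$ gives $(d-1)G_v\ge\mu_1-\mu_0-O_v(1)$. As a function of $t$, $\mu_n$ is a local height for $d^nD+E$. Hence $G_v\ge\lambda_{D,v}-O_v(1)$.

In the other direction, $\log S_n=O(d^n)$ and $m_n$ divides $(\nu m_0)^{d^n}$. So (5) gives
$$G_v(t)\le\delta\log^+|s(t)|_v+O_v(1)=\lambda_{D,v}(t)+O_v(1).$$
Thus the same argument also recovers, outside this fixed finite set, the place-by-place estimate $G_v=\lambda_{D,v}+O_v(1)$ from which [I2] deduces the theorem.
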